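\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A positive product formula for dihedral $2$-groups]{A positive product formula for the Bessel functions of dihedral $2$-groups}
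\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R\"osler conjectured that the generalized Bessel function of a finite reflection group satisfies a product formula with probability measures, as spherical functions do. For non-crystallographic groups there is no symmetric space from which such a formula could be read off.

We prove the conjecture for every dihedral group whose order is a power of two, for all real multiplicities at least $1/2$. The same argument covers the groups $I_2(3\cdot 2^m)$ with constant multiplicity $1/2$, $1$, $2$ or $4$, and the radially deformed Fourier kernel with $a=2^{1-m}$ in every dimension $d\ge 3$. The main tool is a positive operator on functions of spherical triangles, which plays the role of a Hopf fibration in arbitrary real dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Dunkl's operators \cite{Du} attach a deformation of Fourier analysis to a finite reflection group $W$ and a multiplicity function $\kappa\ge0$. For $W$-invariant functions, the exponential is replaced by the generalized Bessel function $\cJ_\kappa(x,\xi)$. For certain Weyl groups and half-integer multiplicities, this is a spherical function of a flat symmetric space. Adding two independent random points of two orbits then gives the {\em product formula}
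\begin{equation}\label{pf}
\cJ_\kappa(x,\xi)\,\cJ_\kappa(y,\xi)=\int \cJ_\kappa(z,\xi)\,dm_{x,y}(z),
\end{equation}
where $m_{x,y}$ is a compactly supported probability measure on the closed Weyl chamber, independent of $\xi$. R\"osler \cite{R03} conjectured that such measures exist for all $W$ and $\kappa\ge0$. Their positivity is what one needs to convolve probability measures on the chamber, and hence to define random walks there. The survey \cite{RV} discusses the conjecture and lists it as open.

Apart from rank one and the symmetric spaces, the published results known to us are the following. R\"osler \cite{R03} proved a positive formula in which one of the two points is averaged over a sphere. In \cite{R07} she proved \eqref{pf} for type $B_N$ when the multiplicity of the roots $\pm e_i\pm e_j$ is $1/2$, $1$ or $2$ and the other multiplicity is large enough. Biane, Bougerol and O'Connell \cite{BBO} treated all finite reflection groups at the single value $\kappa=1$. For dihedral groups, $\cJ_\kappa$ is an explicit Neumann series, see \cite{De,CDL}, but the kernel of \eqref{pf} that results from it is an oscillating sum of triple Bessel integrals. Geometric models are scarce as well: isoparametric hypersurfaces in spheres give the group $I_2(M)$ of the regular $M$-gon only for $M\in\{1,2,3,4,6\}$, see \cite{Mu}.

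Our goal is to prove the conjecture for an infinite family of dihedral groups, on a two-dimensional range of multiplicities that is the same for all of them.

\begin{theorem}\label{main}
Let $n=2^m$ with $m\ge0$, let $W=I_2(2n)$, and let $\kappa=(\alpha,\beta)$ with real $\alpha,\beta\ge1/2$. For all $x,y\in\R^2$ there is a probability measure $m_{x,y}$ on the closed Weyl chamber, supported in $\big||x|-|y|\big|\le|z|\le|x|+|y|$, such that \eqref{pf} holds for all $\xi\in\C^2$.
\end{theorem}

These groups are non-crystallographic as soon as $m\ge2$. We also obtain \eqref{pf} for $I_2(3\cdot2^m)$ at four constant multiplicities (Theorem \ref{three}), and a positive product formula for the deformed Fourier kernel of \cite{BKO} (Theorem \ref{fourier}). We do not settle the conjecture for all dihedral groups: other orders, and multiplicities between $0$ and $1/2$, are not reached.

The proof is an induction on $m$. Formula \eqref{pf} involves the directions of three coplanar vectors $x$, $y$ and $x+y$, and is too weak to be iterated. We therefore prove a stronger positivity property, for three directions forming an arbitrary spherical triangle. The inductive step is modelled on the Hopf maps $S^{4\lambda+1}\to S^{2\lambda+1}$, which pull back spherical harmonics of degree $j$ to spherical harmonics of degree $2j$. These maps exist only for $\lambda\in\{0,1/2,3/2,7/2\}$. We show that a positive operator on functions of triangles with the same effect exists for every real $\lambda\ge1/2$ (Theorem \ref{doubling}). Continuation in the dimension is a classical way to obtain product formulas, see \cite{DK,Ko,R07}. What is needed here in addition is a symmetry between the three vertices, which is invisible in the positive formula and is proved in Lemma \ref{sym}.

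Section 2 recalls the Bessel series and sets up polynomials on the space of spherical triangles. In Section 3 we construct the doubling operator and show how it produces product formulas. Section 4 applies this to dihedral groups and to the deformed Fourier kernel. Conclusions and a table of notations follow.

\section{Preliminaries}

\subsection{Generalized Bessel functions in the plane}
Let $W$ be a reflection group of $\R^2$ with positive roots $R_+$, and let $\kappa\ge0$ be a $W$-invariant function on the roots. The Dunkl kernel $E_\kappa(\cdot,\xi)$ is the analytic solution of
\[
\partial_u f(x)+\sum_{\delta\in R_+}\kappa(\delta)\langle\delta,u\rangle\frac{f(x)-f(s_\delta x)}{\langle\delta,x\rangle}=\langle u,\xi\rangle f(x)\quad(u\in\R^2),\qquad f(0)=1,
\]
where $s_\delta$ is the reflection in $\delta^\perp$. It is entire in both variables. The generalized Bessel function is $\cJ_\kappa(x,\xi)=|W|^{-1}\sum_{w\in W}E_\kappa(wx,\xi)$.

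For $\lambda>0$ and an integer $l\ge0$ we use the entire function
\[
\cI_l^\lambda(t)=\Gamma(\lambda+1)\sum_{p\ge0}\frac{(t/2)^{l+2p}}{p!\,\Gamma(\lambda+l+p+1)}=\Gamma(\lambda+1)\Big(\frac2t\Big)^{\lambda}I_{\lambda+l}(t).
\]
Put $\gamma=\sum_{\delta\in R_+}\kappa(\delta)$ and assume $\gamma>0$. Give the unit circle the probability measure with density proportional to $\prod_{\delta\in R_+}|\langle\delta,x\rangle|^{2\kappa(\delta)}$. Let $(Y_i)$ be a real orthonormal basis of the $W$-invariant $h$-harmonics, with $Y_i$ homogeneous of degree $l_i$. Averaging the expansion of $E_\kappa$ in \cite[Section 2]{R03} over $W$ gives, for nonzero $x,\xi\in\R^2$,
\begin{equation}\label{series}
\cJ_\kappa(x,\xi)=\sum_i\cI^\gamma_{l_i}(|x||\xi|)\,Y_i\Big(\frac{x}{|x|}\Big)Y_i\Big(\frac{\xi}{|\xi|}\Big).
\end{equation}
With $\phi$ the polar angle, the bases are as follows, see \cite[Section 7.6]{DX} and \cite{De}.
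\begin{itemize}
\item[(D1)] For $I_2(2n)$ with weight $|\sin n\phi|^{2\alpha}|\cos n\phi|^{2\beta}$, one has $\gamma=n(\alpha+\beta)$ and $l_j=2nj$. Here $Y_j$ is the $j$-th orthonormal polynomial in $\tau=\sin^2n\phi$ for the law $\mathrm{Beta}(\alpha+\frac12,\beta+\frac12)$.
\item[(D2)] For $I_2(M)$ with constant multiplicity $k>0$, one has $\gamma=Mk$ and $l_j=Mj$. Here $Y_j$ is a multiple of the Gegenbauer polynomial $C^k_j(\cos M\phi)$.
\end{itemize}

\subsection{Polynomials on the ball}
For $s>0$, let $\mu_k^s$ be the probability measure on the closed unit ball $B^k\subset\R^k$ with density proportional to $(1-|w|^2)^{s-1}$. Let $\mu_k^0$ be its weak limit as $s\to0$, the uniform measure on the sphere. For $\lambda>0$, the orthogonal polynomials of degree $l$ for $\mu_2^\lambda$ are exactly the polynomial solutions of
\begin{equation}\label{disc}
\sum_{i,j=1}^2(\delta_{ij}-w_iw_j)\partial_i\partial_jQ-(2\lambda+1)\sum_{i=1}^2w_i\partial_iQ=-l(l+2\lambda)Q,
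\end{equation}
see \cite[Section 5.2]{DX}. We need two standard facts. The second is the Funk--Hecke formula on the disc.

\begin{lemma}\label{ball}
{\rm(a)} Let $s\ge0$ and let $w=(w',w_k)$ have law $\mu_k^s$. Then $w'$ has law $\mu_{k-1}^{s+1/2}$. If $Q$ is a polynomial of degree at most $l$, then so is $\E[Q(w)\mid w']$, and it equals $Q(w',0)$ for $|w'|=1$.

{\rm(b)} If $Q$ is an orthogonal polynomial of degree $l$ for $\mu_2^\lambda$ and $e\in\R^2$ is a unit vector, then
\[
\int \exp(t\langle e,w\rangle)\,Q(w)\,d\mu^\lambda_2(w)=\cI^\lambda_l(t)\,Q(e),\qquad t\in\C.
\]
\end{lemma}

\begin{proof}
We have $w_k=\sqrt{1-|w'|^2}\,\zeta$, where $\zeta$ has the symmetric law $\mu_1^s$ and is independent of $w'\sim\mu_{k-1}^{s+1/2}$. This gives (a). By (a), the function $\E[Q(w)\mid\langle e,w\rangle=c]$ is a polynomial of degree at most $l$. It is orthogonal to all lower degrees and equals $Q(e)$ at $c=1$. Hence it is $Q(e)C_l^\lambda(c)/C_l^\lambda(1)$, and (b) follows from Gegenbauer's integral
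\begin{equation}\label{geg}
\int_{-1}^1e^{tc}\,\frac{C_l^\lambda(c)}{C_l^\lambda(1)}\,d\mu_1^{\lambda+1/2}(c)=\cI_l^\lambda(t).\qedhere
\end{equation}
\end{proof}

\subsection{Spherical triangles in real dimension}
Let $\cE$ be the set of positive semidefinite real $3\times3$ matrices $G=(g_{ab})$ with unit diagonal. These are the Gram matrices of three unit vectors, and we call them triangles. The matrix with all entries $1$ is denoted by $\one$. Put $\cP=\R[g_{12},g_{13},g_{23}]$. For $f\in\cP$, let $\deg_af$ be the total degree of $f$ in the two variables that carry the index $a$.

For $\lambda>0$, let $\sigma_\lambda$ be the probability measure on $\cE$ with density proportional to $(\det G)^{\lambda-1}$. Writing $\partial_{ab}=\partial/\partial g_{ab}$, define
\[
L_3^\lambda=\sum_{a,b=1}^2(g_{ab}-g_{a3}g_{b3})\partial_{a3}\partial_{b3}-(2\lambda+1)\sum_{a=1}^2g_{a3}\partial_{a3},
\]
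and define $L_1^\lambda$, $L_2^\lambda$ by permuting the indices. If $2\lambda$ is a positive integer and $G$ is the Gram matrix of $u_1,u_2,u_3\in S^{2\lambda+1}$, then $L_a^\lambda$ is the spherical Laplacian in $u_a$. So the three operators commute for these $\lambda$. Their coefficients are polynomial in $\lambda$, so they commute for all $\lambda$.

Put $e_\theta=(\cos\theta,\sin\theta)$. For $\theta\in[0,\pi]$ and $v\in B^2$, let $G(\theta,v)\in\cE$ have the entries
\[
g_{12}=\cos\theta,\qquad g_{13}=\langle e_0,v\rangle,\qquad g_{23}=\langle e_\theta,v\rangle .
\]
Then $\det G=(1-|v|^2)\sin^2\theta$ and $dG=\sin^2\theta\,d\theta\,dv$. In these coordinates
\begin{equation}\label{split}
\sigma_\lambda=\nu_\lambda\otimes\mu_2^\lambda,
\end{equation}
where $\nu_\lambda$ is the probability measure proportional to $\sin^{2\lambda}\theta\,d\theta$. Moreover, $L_3^\lambda$ becomes the operator in \eqref{disc}, acting on $v$.

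Let $\cV^\lambda_{a,l}$ be the kernel of $L_a^\lambda+l(l+2\lambda)$ in $\cP$. This operator lowers $\deg_a$ on polynomials with $\deg_a=l$, and the numbers $l(l+2\lambda)$ are distinct. Hence
\[
\{f:\deg_af\le l\}=\cV^\lambda_{a,0}\oplus\dots\oplus\cV^\lambda_{a,l}.
\]
By \eqref{disc} and \eqref{split} this sum is orthogonal in $L^2(\sigma_\lambda)$. So $L_a^\lambda$ is symmetric, and
\begin{equation}\label{char}
\cV^\lambda_{a,l}=\{f:\ \deg_af\le l,\ f\perp F\text{ whenever }\deg_aF<l\}.
\end{equation}
Since the three operators commute, $\cP$ is the orthogonal sum of the finite-dimensional spaces
\[
\cV^\lambda(l_1,l_2,l_3)=\cV^\lambda_{1,l_1}\cap\cV^\lambda_{2,l_2}\cap\cV^\lambda_{3,l_3}.
\]

The next lemma links these spaces to products of Bessel functions.

\begin{lemma}\label{bessel}
Let $Z\in\cV^\lambda(l_1,l_2,l_3)$ and $r_1,r_2>0$. For $0<\theta<\pi$ put
\[
r(\theta)=|r_1e_0+r_2e_\theta|,\qquad G_\theta=G\Big(\theta,\frac{r_1e_0+r_2e_\theta}{r(\theta)}\Big).
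\]
Then for all $t\in\C$,
\[
\int_0^\pi\cI^\lambda_{l_3}(t\,r(\theta))\,Z(G_\theta)\,d\nu_\lambda(\theta)=Z(\one)\,\cI^\lambda_{l_1}(tr_1)\,\cI^\lambda_{l_2}(tr_2).
\]
\end{lemma}

\begin{proof}
We evaluate $\int\exp(tr_1g_{13}+tr_2g_{23})\,Z\,d\sigma_\lambda$ in two ways. Fixing $g_{12}$ and applying \eqref{split} and Lemma \ref{ball}(b) gives the left-hand side. Fixing $g_{23}=c$ instead, and doing the same at the first vertex, gives
\[
\cI^\lambda_{l_1}(tr_1)\int_{-1}^1e^{tr_2c}\,z(c)\,d\mu_1^{\lambda+1/2}(c),
\]
where $z(c)$ is the value of $Z$ at $g_{13}=1$, $g_{12}=g_{23}=c$. Along this segment the equation for $L_2^\lambda Z$ reads
\[
(1-c^2)z''-(2\lambda+1)cz'=-l_2(l_2+2\lambda)z .
\]
Thus $z=Z(\one)\,C^\lambda_{l_2}/C^\lambda_{l_2}(1)$, and \eqref{geg} finishes the proof.
\end{proof}

\section{Doubling of triangles and product formulas}

The main result of this section is the following.

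\begin{theorem}\label{doubling}
For every real $\lambda\ge1/2$ there is a linear map $\cD_\lambda:\cP\to\cP$ such that
\begin{itemize}
\item[(i)] $\cD_\lambda f\ge0$ on $\cE$ whenever $f\ge0$ on $\cE$;
\item[(ii)] $\cD_\lambda$ maps $\cV^\lambda(j_1,j_2,j_3)$ into $\cV^{2\lambda}(2j_1,2j_2,2j_3)$;
\item[(iii)] $(\cD_\lambda f)(\one)=f(\one)$.
\end{itemize}
\end{theorem}

\subsection{A coupling of two triangles}
Let $\lambda\ge1/2$, and take independent random variables
\begin{equation}\label{laws}
\theta\sim\nu_{2\lambda},\qquad \rho\sim\mathrm{Beta}(\lambda+\tfrac12,\lambda),\qquad w\sim\mu_3^{\lambda-1/2},\qquad\eta\sim\mu_2^{\lambda-1/2}.
\end{equation}
Consider the small circle on $S^2$, run through at double speed,
\[
X(\phi)=\big(\sqrt{1-\rho},\ \sqrt\rho\cos2\phi,\ \sqrt\rho\sin2\phi\big).
\]
Write $w=(w_0,w_1,w_2)$ and put
\begin{equation}\label{S}
S=\frac{1+\sqrt{1-\rho}\,w_0}{2}\,I+\frac{\sqrt\rho}{2}\begin{pmatrix}w_1&w_2\\w_2&-w_1\end{pmatrix}.
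\end{equation}
We abbreviate $S[e]=e^TSe$. Then $2S[e_\phi]-1=\langle X(\phi),w\rangle$, so $0\le S\le I$. Define two random triangles $G$ and $H=(h_{ab})$ by
\begin{equation}\label{GH}
\begin{gathered}
G=G(\theta,v),\qquad v=S^{1/2}\eta,\\
h_{12}=1-2\rho\sin^2\theta,\qquad h_{13}=2S[e_0]-1,\qquad h_{23}=2S[e_\theta]-1.
\end{gathered}
\end{equation}
Indeed, $H$ is the Gram matrix of the unit vectors $(X(0),0)$, $(X(\theta),0)$ and $(w,\sqrt{1-|w|^2})$. Since $\langle e,v\rangle^2\le S[e]$ and $\rho\le1$, we have
\begin{equation}\label{close}
0\le1-h_{ab}\le2(1-g_{ab}^2)\qquad\text{for all }a,b.
\end{equation}

This construction singles out the third vertex. To see that the joint law of $(G,H)$ does not, we describe it in a second way when $\lambda>3/2$. On real symmetric $3\times3$ matrices consider the cubic
\[
\Pi(A)=(\tr A)^2-2\tr(A^2)-4\det A .
\]
Let $\mathcal R$ be the connected component of $\{\Pi>0\}$ that contains $\frac12I$; note that $\Pi(\frac12I)=\frac14$. As $SO(3)$ is connected, $\mathcal R$ is invariant under conjugation by $SO(3)$, and hence by $O(3)$.

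\begin{lemma}\label{sym}
Let $\lambda>3/2$. Then $\Pi^{\lambda-5/2}$ is integrable on $\mathcal R$. Let $A$ be a random element of $\mathcal R$ with density proportional to it. In \eqref{GH}, the law of $G$ is $\sigma_{2\lambda}$. Given $G$, the entries of $H$ are jointly distributed as
\begin{equation}\label{cross}
h_{ab}=1-2A[u_a\times u_b],
\end{equation}
where $u_1,u_2,u_3\in\R^3$ are any vectors with Gram matrix $G$. In particular, the law of $(G,H)$ is invariant under simultaneous permutations of the vertices.
\end{lemma}

\begin{proof}
By the $O(3)$-invariance of $A$, the law of \eqref{cross} depends only on $G$. For $|v|<1$ we may therefore choose
\[
u_1=T(e_0,0),\quad u_2=T(e_\theta,0),\quad u_3=T(0,0,1),\qquad T=\begin{pmatrix}I&v\\0&\sqrt{1-|v|^2}\end{pmatrix}.
\]
With $T'=(\det T)\,(T^{-1})^T$ one has $Tp\times Tq=T'(p\times q)$. Put
\[
R=T'^{\,T}AT'=\begin{pmatrix}B&r\\r^T&\rho\end{pmatrix},\qquad \tilde B=(\tr B)I-B,\qquad S=I-\tilde B,
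\]
where $B$ has size $2\times2$. With these $\rho$ and $S$, formula \eqref{cross} is exactly the second line of \eqref{GH}. In view of \eqref{split}, it remains to prove the following claim: the measure
\begin{equation}\label{m1}
(1-|v|^2)^{2\lambda-1}\,\Pi(A)^{\lambda-5/2}\,dv\,dA\qquad\text{on }\{|v|<1\}\times\mathcal R
\end{equation}
is finite, and after normalization it gives $(\rho,S,v)$ the law defined by \eqref{laws}, \eqref{S} and $v=S^{1/2}\eta$.

\emph{Step 1: an identity.} Let $g=T^TT=\left(\begin{smallmatrix}I&v\\v^T&1\end{smallmatrix}\right)$. The matrix $gR$ is similar to $(1-|v|^2)A$, and $\det T'=1-|v|^2$. Hence
\[
P:=(1-|v|^2)^2\,\Pi(A)=(\tr gR)^2-2\tr\big((gR)^2\big)-4\det R,
\]
and $dR=(1-|v|^2)^4\,dA$. So \eqref{m1} equals $P^{\lambda-5/2}\,dv\,dR$. We have
\begin{align*}
\tr gR&=\tr B+\rho+2\langle v,r\rangle,\\
\tr\big((gR)^2\big)&=\tr (B^2)+\rho^2+4r^TBv+4\rho\langle v,r\rangle+2\langle v,r\rangle^2+2\rho B[v]+2|r|^2,\\
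\det R&=\rho\det B-\tilde B[r].
\end{align*}
The terms in $\langle v,r\rangle^2$ cancel. With $C=\tilde B-B-\rho I$ we obtain
\begin{gather*}
P=P_0-4\rho B[v]+4r^TCv-4S[r],\\
P_0=4(1-\rho)\det B-(\tr B-\rho)^2 .
\end{gather*}
The matrices $B$, $C$ and $S$ commute. If $b_1,b_2$ are the eigenvalues of $B$, then
\[
4\rho b_1(1-b_2)-(b_2-b_1-\rho)^2=P_0,
\]
and likewise with $b_1$ and $b_2$ exchanged. Thus $4\rho BS-C^2=P_0I$. For $S>0$, completing the square in $r$ gives
\begin{equation}\label{square}
P=P_0\big(1-S^{-1}[v]\big)-4S\big[r-\tfrac12S^{-1}Cv\big].
\end{equation}

\emph{Step 2: a change of variables.} Let $U$ be the set of all $(\rho,w,\eta,\eta')\in\R\times\R^3\times\R^2\times\R^2$ with
\[
0<\rho<1,\qquad|w|<1,\qquad|\eta|^2+|\eta'|^2<1.
\]
On $U$ define $S$ by \eqref{S}. Then $0<S<I$, and $S$ determines $B$. Since
\[
\tr B=1-\sqrt{1-\rho}\,w_0,\qquad 4\det B=(\tr B)^2-\rho(w_1^2+w_2^2),
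\]
we find $P_0=\rho(1-\rho)(1-|w|^2)$. Put
\[
v=S^{1/2}\eta,\qquad r=\tfrac12S^{-1}Cv+\tfrac12\sqrt{P_0}\,S^{-1/2}\eta'.
\]
Then $|v|<1$, so $(v,R)$ determines $A$. The resulting map $\Psi:(\rho,w,\eta,\eta')\mapsto(v,A)$ is smooth and injective on $U$, and
\[
dv\,dR=\mathrm{const}\cdot\rho\sqrt{1-\rho}\;P_0\;d\rho\,dw\,d\eta\,d\eta' .
\]
So $\Psi(U)$ is open and connected. By \eqref{square},
\begin{equation}\label{fact}
P=\rho\,(1-\rho)\,(1-|w|^2)\,(1-|\eta|^2-|\eta'|^2).
\end{equation}
If a sequence in $\Psi(U)$ converges to a point with $|v|<1$ and $\Pi(A)>0$, then each of the four factors in \eqref{fact} stays bounded away from $0$. The preimages therefore stay in a compact subset of $U$. This shows that $\Psi(U)$ is also closed in $\{|v|<1\}\times\{\Pi>0\}$. As $\Psi(\frac12,0,0,0)=(0,\frac12I)$, we conclude that $\Psi(U)=\{|v|<1\}\times\mathcal R$.

The pull-back of \eqref{m1} to $U$ is thus a constant multiple of
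\[
\rho^{\lambda-1/2}(1-\rho)^{\lambda-1}(1-|w|^2)^{\lambda-3/2}(1-|\eta|^2-|\eta'|^2)^{\lambda-5/2}\,d\rho\,dw\,d\eta\,d\eta'.
\]
This measure is finite for $\lambda>3/2$. Integrating out $\eta'$ leaves independent variables $\rho$, $w$, $\eta$ with the laws \eqref{laws}, which proves the claim.
\end{proof}

\begin{remark}
The description \eqref{cross} is symmetric but requires $\lambda>3/2$. Neither triangle depends on the two coordinates $\eta'$. Integrating them out is what lowers the threshold to $1/2$.
\end{remark}

\subsection{The doubling operator}

\begin{lemma}\label{weak}
Let $\lambda\ge1/2$. In \eqref{GH}, the law of $G$ is $\sigma_{2\lambda}$, and for all $F,f\in\cP$ and $a=1,2,3$,
\begin{equation}\label{inter}
\E\big[(L_a^{2\lambda}F)(G)\,f(H)\big]=4\,\E\big[F(G)\,(L_a^\lambda f)(H)\big].
\end{equation}
\end{lemma}

\begin{proof}
The triangles $G$ and $H$ are continuous functions of $(\theta,\rho,w,\eta)$ on a compact set, and these functions do not involve $\lambda$. So both sides of \eqref{inter}, as well as $\E F(G)-\int F\,d\sigma_{2\lambda}$, are real analytic for $\lambda>1/2$ and continuous at $\lambda=1/2$. We may therefore assume $\lambda>3/2$. Lemma \ref{sym} then gives the law of $G$, and allows us to take $a=3$. By linearity we may also take $f\in\cV^\lambda_{3,j}$.

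Insert \eqref{cross} into $f$ and average over $A$. The result is an $O(3)$-invariant polynomial in $u_1,u_2,u_3$, of degree at most $2j$ in $u_3$. By the first fundamental theorem of invariant theory, it is a polynomial in the inner products. Hence $\Phi(G)=\E[f(H)\mid G]$ lies in $\cP$, and $\deg_3\Phi\le2j$.

Now let $F_0\in\cP$ with $\deg_3F_0<2j$. We use the description \eqref{GH} and fix $\theta\in(0,\pi)$ and $\rho\in(0,1)$. Since $\eta$ is rotation invariant, for every $e\in\R^2$ the average of $\langle e,v\rangle^{q}$ over $\eta$ vanishes for odd $q$ and is a constant times $S[e]^{q/2}$ for even $q$. These powers span the polynomials in $v$, and $S$ is affine in $w$. So the average of $F_0(G)$ over $\eta$ is a polynomial in $w$ of degree less than $j$.

Let $w'$ be the orthogonal projection of $w$ onto the plane spanned by $X(0)$ and $X(\theta)$. By Lemma \ref{ball}(a), $w'$ has law $\mu_2^\lambda$, and conditioning on $w'$ does not raise degrees. On the other hand, $h_{12}$ is fixed, $h_{13}=\langle X(0),w'\rangle$ and $h_{23}=\langle X(\theta),w'\rangle$. By \eqref{disc}, $f(H)$ is therefore an orthogonal polynomial of degree $j$ in $w'$. It follows that $\E[F_0(G)f(H)]=0$, that is, $\Phi\perp F_0$.

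By \eqref{char} we get $\Phi\in\cV^{2\lambda}_{3,2j}$. Since $L_3^{2\lambda}$ is symmetric and $2j(2j+4\lambda)=4j(j+2\lambda)$, this gives \eqref{inter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doubling}]
Put $\cD_\lambda f=\E[f(H)\mid G]\in L^2(\sigma_{2\lambda})$. If $f\in\cV^\lambda(j_1,j_2,j_3)$, then by \eqref{inter} the function $\cD_\lambda f$ is orthogonal to every $\cV^{2\lambda}(l_1,l_2,l_3)$ other than $\cV^{2\lambda}(2j_1,2j_2,2j_3)$. Polynomials are dense in $L^2(\sigma_{2\lambda})$, so $\cD_\lambda f$ lies in that finite-dimensional space. This proves that $\cD_\lambda$ maps $\cP$ into $\cP$, and it proves (ii).

Property (i) holds almost everywhere, and hence on all of $\cE$ by continuity. Finally, \eqref{close} gives a constant $c_f$ such that
\[
|\cD_\lambda f(G)-f(\one)|\le c_f\max_{a,b}\,(1-g_{ab}^2)
\]
almost everywhere, and hence on all of $\cE$. This proves (iii).
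\end{proof}

\begin{remark}
For a function of the single entry $h_{13}$, the coupling reduces to a special case of the Dijksma--Koornwinder formula \cite{DK}. That case expresses $C_j^\lambda(2s-1)$ as a beta integral of $C_{2j}^{2\lambda}(\sqrt s\,t)$ over $t$.
\end{remark}

\subsection{Positive systems}
We now isolate the property that can be iterated. By a {\em system} we mean the following data: a compact metric space $\Omega$, a probability measure $\varrho$ on $\Omega$ with full support, real orthonormal continuous functions $Y_0=1,Y_1,Y_2,\dots$, and integer degrees $l_0=0$ and $l_i>0$ for $i>0$. We require that the span $\mathcal A$ of the $Y_i$ is a dense subalgebra of $C(\Omega)$, and that $\sum_{l_i=l}\|Y_i\|_\infty^2$ is bounded by a polynomial in $l$.

\begin{definition}\label{def}
A system is {\em positive of index} $\lambda>0$ if there is a linear map $\cM:\mathcal A\otimes\mathcal A\otimes\mathcal A\to\cP$ such that
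\begin{itemize}
\item[(i)] $\cM f\ge0$ on $\cE$ whenever $f\ge0$ on $\Omega^3$;
\item[(ii)] $\cM(Y_i\otimes Y_j\otimes Y_k)\in\cV^\lambda(l_i,l_j,l_k)$;
\item[(iii)] $(\cM f)(\one)=\int f(\omega,\omega,\omega)\,d\varrho(\omega)$.
\end{itemize}
\end{definition}

\begin{ex}\label{sphere}
For $d\ge3$, the spherical harmonics on $S^{d-1}$ with their usual degrees form a positive system of index $d/2-1$. One takes
\[
\cM f(G)=\int_{O(d)}f(ku_1,ku_2,ku_3)\,dk,
\]
where $u_1,u_2,u_3\in\R^d$ have Gram matrix $G$.
\end{ex}

Composing $\cM$ with $\cD_\lambda,\cD_{2\lambda},\cD_{4\lambda},\dots$ gives the following.

\begin{corollary}\label{iterate}
Let a system with degrees $l_i$ be positive of index $\lambda\ge1/2$, and let $n=2^m$. Then the same functions, with degrees $nl_i$, form a positive system of index $n\lambda$.
\end{corollary}

\begin{proposition}\label{prod}
For a positive system of index $\lambda$, put
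\[
K(t;\omega,\omega')=\sum_i\cI^\lambda_{l_i}(t)\,Y_i(\omega)Y_i(\omega').
\]
For all $r_1,r_2\ge0$ and $\omega_1,\omega_2\in\Omega$ there is a probability measure $\mathfrak m$ on $[\,|r_1-r_2|,r_1+r_2]\times\Omega$ such that, for all $t\in\C$ and $\omega'\in\Omega$,
\begin{equation}\label{KK}
K(tr_1;\omega_1,\omega')\,K(tr_2;\omega_2,\omega')=\int K(tr;\omega,\omega')\,d\mathfrak m(r,\omega).
\end{equation}
\end{proposition}

\begin{proof}
The series converges uniformly for bounded $t$, and $K(0;\cdot,\cdot)=1$. So we may assume $r_1,r_2>0$. By (ii) and (iii), $\cM1=1$. By (i) and the Riesz representation theorem, $\cM f(G)=\int f\,d\pi_G$ for probability measures $\pi_G$ on $\Omega^3$, which depend weakly continuously on $G$.

We use the notation of Lemma \ref{bessel}. Choose $\theta$ with law $\nu_\lambda$, then choose $(\omega_1,\omega_2,\omega_3)$ with law $\pi_{G_\theta}$, and put $r=r(\theta)$. By that lemma, (ii) and (iii),
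\begin{align*}
\E\big[Y_i(\omega_1)Y_j(\omega_2)K(tr;\omega_3,\omega')\big]
&=\cI^\lambda_{l_i}(tr_1)\,\cI^\lambda_{l_j}(tr_2)\sum_kY_k(\omega')\int Y_iY_jY_k\,d\varrho\\
&=\cI^\lambda_{l_i}(tr_1)\,\cI^\lambda_{l_j}(tr_2)\,Y_i(\omega')Y_j(\omega').
\end{align*}
The last step uses $Y_iY_j\in\mathcal A$. Taking $t=0$ shows that $(\omega_1,\omega_2)$ has law $\varrho\otimes\varrho$. For general $t$, comparing Fourier coefficients gives
\[
\E\big[K(tr;\omega_3,\omega')\mid\omega_1,\omega_2\big]=K(tr_1;\omega_1,\omega')\,K(tr_2;\omega_2,\omega').
\]

Thus, for almost every $(\omega_1,\omega_2)$, the conditional law of $(r,\omega_3)$ satisfies \eqref{KK} for a countable dense set of $(t,\omega')$. By continuity it does so for all $(t,\omega')$. Such pairs $(\omega_1,\omega_2)$ are dense in $\Omega^2$, and the measures live on a fixed compact set. Weak limits along subsequences give \eqref{KK} for the remaining pairs.
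\end{proof}

\section{The case of dihedral groups}

\subsection{Jacobi polynomials}
The induction starts from the following system.

\begin{proposition}\label{jacobi}
Let $\alpha,\beta\ge1/2$, and let $\varrho$ be the law $\mathrm{Beta}(\alpha+\frac12,\beta+\frac12)$ on $[0,1]$. The orthonormal polynomials $Y_j$ of $\varrho$, with degrees $l_j=2j$, form a positive system of index $\lambda=\alpha+\beta$.
\end{proposition}

\begin{proof}
Put $p=\alpha+\frac12$ and $q=\beta+\frac12$. The $Y_j$ are Jacobi polynomials, so their sup norms grow polynomially. They are eigenfunctions, with eigenvalues $-2j(2j+2\lambda)$, of
\[
\Lambda=4\tau(1-\tau)\partial_\tau^2+4\big(p-(p+q)\tau\big)\partial_\tau .
\]

Assume first that $p,q>1$. Let $N$ be a random real symmetric $3\times3$ matrix with density proportional to $(\det N)^{p-2}\det(I-N)^{q-2}$ on $0<N<I$. For a polynomial $f$ in three variables put
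\[
\cM f(G)=\E f\big(N[u_1],N[u_2],N[u_3]\big),
\]
where $u_1,u_2,u_3\in\R^3$ have Gram matrix $G$. Property (i) of Definition \ref{def} is clear. By \cite[Theorem 7.2.10]{Mui}, for every symmetric $\Sigma$,
\[
\E(\tr\Sigma N)^k=\sum_{|\mathbf k|=k}\frac{(p)_{\mathbf k}}{(p+q)_{\mathbf k}}\,C_{\mathbf k}(\Sigma),\qquad (c)_{\mathbf k}=\prod_{i=1}^3\Big(c-\frac{i-1}2\Big)_{k_i}.
\]
Here $\mathbf k$ runs over the partitions with at most three parts, and $C_{\mathbf k}$ is the zonal polynomial. Take $\Sigma=\sum_as_au_au_a^T$ and compare coefficients in $s_1,s_2,s_3$. This shows that $\cM f$ is a polynomial in $G$ whose coefficients are rational in $(p,q)$, without poles for $p+q\ge2$.

If $2p$ and $2q$ are integers, then $N$ is distributed as the upper left $3\times3$ block of a uniformly random orthogonal projection of rank $2p$ in $\R^{2p+2q}$. So $\cM$ is the map of Example \ref{sphere}, applied to functions of $\tau=x_1^2+\dots+x_{2p}^2$ on $S^{2\lambda+1}$. On such functions the spherical Laplacian acts as $\Lambda$, and $\tau$ has law $\varrho$. Writing $\Lambda_a$ for $\Lambda$ acting on the $a$-th variable, we get
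\[
\cM\Lambda_af=L_a^\lambda\cM f,\qquad(\cM f)(\one)=\int f(\tau,\tau,\tau)\,d\varrho(\tau).
\]
For fixed $f$ these are identities between rational functions of $(p,q)$, valid on a Zariski dense set. They therefore hold for all $p,q>1$, which gives (ii) and (iii).

If $p=1$ or $q=1$, define $\cM$ by the same rational formulas. All three properties pass to the limit.
\end{proof}

\subsection{The product formula}

\begin{proof}[Proof of Theorem \ref{main}]
The index in Proposition \ref{jacobi} is $\alpha+\beta\ge1$. By Corollary \ref{iterate}, the same polynomials with degrees $2nj$ form a positive system of index $\gamma=n(\alpha+\beta)$. By \eqref{series} and (D1), its kernel satisfies
\[
\cJ_\kappa(x,\xi)=K\big(|x||\xi|;\tau(x),\tau(\xi)\big),\qquad x,\xi\in\R^2,
\]
where $\tau=\sin^2n\phi$ and $\tau(0)$ is arbitrary. The function $\tau$ maps the arc $0\le\phi\le\pi/2n$ of the Weyl chamber homeomorphically onto $[0,1]$.

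Apply Proposition \ref{prod} with $(r_1,\omega_1)=(|x|,\tau(x))$ and $(r_2,\omega_2)=(|y|,\tau(y))$, and let $m_{x,y}$ be the image of $\mathfrak m$ in the chamber. Then \eqref{pf} holds for real $\xi$. Both sides are entire, so it holds for all $\xi\in\C^2$.
\end{proof}

Any other positive system can serve as the starting point.

\begin{theorem}\label{three}
The conclusion of Theorem \ref{main} also holds for $W=I_2(3\cdot2^m)$, $m\ge0$, with constant multiplicity $k\in\{1/2,1,2,4\}$.
\end{theorem}

\begin{proof}
The traceless Hermitian $3\times3$ matrices over the real division algebra of dimension $2k$ form a Euclidean space of dimension $6k+2$. A multiple $F$ of the determinant satisfies $|\nabla F|^2=9|x|^4$ and $\Delta F=0$, see \cite{Ca}. Hence the Laplacian of the unit sphere acts on functions of $F$ as
\[
9\big[(1-F^2)\partial_F^2-(2k+1)F\partial_F\big].
\]
So $C_j^k(F)$ is a spherical harmonic of degree $3j$. In particular it has mean zero for $j>0$, so $F$ has law $\mu_1^{k+1/2}$.

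By Example \ref{sphere}, the normalized polynomials $C_j^k$ with degrees $3j$ form a positive system of index $3k$. By Corollary \ref{iterate}, with degrees $Mj$ they form a positive system of index $Mk$, where $M=3\cdot2^m$. We conclude as above, with (D2) in place of (D1).
\end{proof}

\subsection{The deformed Fourier kernel}
Let $d\ge3$, $\lambda=d/2-1$ and $a=2/n$. The kernel of the radially deformed Fourier transform on $\R^d$, introduced in \cite{BKO}, is
\[
B_a(x,\xi)=\sum_{j\ge0}\cI^{n\lambda}_{nj}\big(-i\,n\,|x|^{1/n}|\xi|^{1/n}\big)\,\frac{\lambda+j}{\lambda}\,C_j^\lambda\Big(\frac{\langle x,\xi\rangle}{|x||\xi|}\Big).
\]
Its close relation to the dihedral kernels was used in \cite{CDL}.

\begin{theorem}\label{fourier}
Let $d\ge3$ and $a=2^{1-m}$ with $m\ge0$. For all $x,y\in\R^d$ there is a probability measure $m_{x,y}$ on $\R^d$, supported in
\[
\big||x|^{a/2}-|y|^{a/2}\big|\le|z|^{a/2}\le|x|^{a/2}+|y|^{a/2},
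\]
such that $B_a(x,\xi)B_a(y,\xi)=\int B_a(z,\xi)\,dm_{x,y}(z)$ for all $\xi\in\R^d$.
\end{theorem}

\begin{proof}
Since $\lambda\ge1/2$, Corollary \ref{iterate} applies to Example \ref{sphere} with $n=2^m$. By the addition theorem for spherical harmonics, the kernel of the resulting system satisfies
\[
B_a(x,\xi)=K\big(t\,|x|^{1/n};x/|x|,\xi/|\xi|\big),\qquad t=-i\,n\,|\xi|^{1/n}.
\]
Now apply Proposition \ref{prod}.
\end{proof}

Dimension $d=3$ corresponds to the endpoint $\lambda=1/2$ of Theorem \ref{doubling}.

\section{Conclusions}
We constructed, for every real $\lambda\ge1/2$, a positive operator on functions of spherical triangles that doubles the index and all three degrees. Iterating it proves R\"osler's product formula for all dihedral $2$-groups with multiplicities at least $1/2$, for $I_2(3\cdot2^m)$ at four constant multiplicities, and for the deformed Fourier kernels with $a=2^{1-m}$.

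Two questions are left open. An analogue of Theorem \ref{doubling} with $2$ replaced by each odd prime would extend Theorem \ref{main} to all even dihedral groups. Multiplicities between $0$ and $1/2$ need a further idea, because the matrix beta law used in Proposition \ref{jacobi} does not exist there.

\section*{List of notations}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||l|}
\hline
$\cI_l^\lambda(t)$ & $\Gamma(\lambda+1)(2/t)^\lambda I_{\lambda+l}(t)$\\ \hline
$e_\theta$, $S[e]$ & $(\cos\theta,\sin\theta)$, $e^TSe$\\ \hline
$\mu_k^s$ & probability measure $\propto(1-|w|^2)^{s-1}dw$ on $B^k$\\ \hline
$\nu_\lambda$ & probability measure $\propto\sin^{2\lambda}\theta\,d\theta$ on $[0,\pi]$\\ \hline
$\cE$, $\cP$ & Gram matrices of three unit vectors, polynomials on $\cE$\\ \hline
$\sigma_\lambda$ & probability measure $\propto(\det G)^{\lambda-1}dG$ on $\cE$\\ \hline
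$\cV^\lambda(l_1,l_2,l_3)$ & joint eigenspace of $L_1^\lambda,L_2^\lambda,L_3^\lambda$\\ \hline
$\Pi(A)$ & $(\tr A)^2-2\tr(A^2)-4\det A$\\ \hline
$\cD_\lambda$ & the doubling operator\\ \hline
\end{tabular}
\end{center}

\end{document}
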